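\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bP}{\overline{\mathcal{P}}}
\newcommand{\bQ}{\overline{\mathcal{Q}}}
\newcommand{\Dup}{\mathcal{D}up}
\newcommand{\y}{\mathsf{y}}
\newcommand{\un}{\backslash}
\newcommand{\Gd}{G^{\mathrm{dif}}}
\newcommand{\Gm}{G^{\mathrm{mult}}}
\newcommand{\Ga}{G^{\alpha}}
\newcommand{\Gb}{G^{\beta}}
\newcommand{\Ha}{\mathcal{H}^{\alpha}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

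\begin{document}

\title{Groups of multiplicative operad-expanded series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frabetti identified the group dual to the charge renormalization Hopf algebra
of quantum electrodynamics with a group $\Ga$ of tree-expanded diffeomorphisms
whose coefficients are multiplicative for a grafting product. We determine all
the groups of this kind.

Given any non-symmetric set-operad, any subset of it, and any binary operation
on this subset, we find a necessary and sufficient condition for the
multiplicative series to form a group in characteristic zero. The subsets which
occur are suboperads, and we list them by generators and relations. Each of them
carries exactly one such group. This group is defined over the integers, and its
coordinate ring has a free non-commutative lift.

On planar binary trees, $\Ga$ turns out to be one of the two factors of a larger
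group, which is the only multiplicative group supported on all the trees.
\end{abstract}


\section*{Introduction}

The renormalization of the electric charge in quantum electrodynamics is encoded
by a commutative Hopf algebra $\Ha$ on planar binary trees, due to C.~Brouder and
A.~Frabetti \cite{BF}. The main theorem of Frabetti's paper
\cite[Section~4.3]{F} identifies the proalgebraic group $\Ga$ represented by
$\Ha$. Let $Y$ be the set of planar binary trees, let $1$ and $\y$ be the trees
with zero and one internal vertex, and let $/$ and $\un$ be the over and under
graftings. Then $\Ga$ consists of the series
\[
\sum_{t\in Y} g_t\ (t/\y) \qquad\text{with}\qquad g_1=1,\quad g_{s/t}=g_s\,g_t,
\]
and its law is the composition given by the duplicial operad. The composition of
series makes sense for every set-operad. The fact that it preserves the
multiplicativity of the coefficients is proved in \cite{F} for this family of
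trees and this product only.

In this paper we find the exact range of validity of that theorem. Let $\cP$ be
a non-symmetric set-operad, let $\cQ$ be a subset containing the identity, and
let $*$ be a binary operation on $\cQ\setminus\{\id\}$. We do not assume that $*$
is associative, or graded, or related in any way to the operad. We ask when the
diffeomorphisms $\sum_{u\in\cQ}\varphi_u\,u$ such that
$\varphi_{u*v}=\varphi_u\varphi_v$ form a group.

The answer involves a class of operads which we call {\em alphabetic}. Their
elements are the weakly increasing words on a totally preordered set of letters.
The basic ones are generated by a totally preordered set of operations, of
arbitrary arities, with the relations
\[
s\circ_{|s|}t=t\circ_1 s \qquad\text{whenever } s\preceq t,
\]
and all the others are obtained from these by identifying letters
(Theorem~\ref{presentation}). On an alphabetic operad, the series in which the
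coefficient of a word is the product of the coefficients of its letters form a
group over every commutative ring, and the coordinate ring of this group lifts to
a free associative Hopf algebra (Theorem~\ref{existence}). Our main result,
Theorem~\ref{classification}, says that over $\Q$ there is no other example: {\em
if the $*$-multiplicative series form a group, then $\cQ$ is an alphabetic
suboperad and the group is the one just described.}

The result gives something new already on trees. The three duplicial relations
are the relations above for two binary generators $a\prec b$. Consequently the
series
\[
(1-\y\un f)^{-1}\,/\,\y\,\un\,(1-g/\y)^{-1},\qquad f,g\in A[[Y]],
\]
form a group $\Gb(A)$. Frabetti's group is the subgroup $g=0$, and $\Gb$ factors
exactly as the product of $\Ga$ and its mirror image. Each of these three groups
is the only multiplicative group with its support.
\bigskip

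The group of all diffeomorphisms expanded over an operad is due to F.~Chapoton
\cite{C} and P.~van~der~Laan \cite{vdL}, who also introduced the non-commutative
lift of its coordinate ring; see \cite{Foissy} for a systematic treatment. The
closest general result known to us is that of Chapoton and M.~Livernet \cite{CL}.
For a basic symmetric set-operad, they show that an incidence Hopf algebra defines
a subgroup of the diffeomorphisms, and for the operad NAP they recover the
Connes--Kreimer algebra. Their subgroup identifies the coefficients of operations
with isomorphic posets of decompositions, so on the duplicial operad it does not
separate the two binary trees. Chapoton and Frabetti \cite{CF} computed several
particular tree-expanded diffeomorphisms, which turn out to lie in $\Gb$. Some
alphabetic operads have been studied for other reasons, notably the gap-insertion
operads of K.~Ebrahimi-Fard, L.~Foissy, J.~Kock and F.~Patras \cite{EFKP} and the
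triplicial operad of Ph.~Leroux \cite{Leroux}. Like \cite{F}, the present paper
treats non-symmetric operads only.
\bigskip

\noindent{\bf Notations.}
An {\em operad} is a non-symmetric set-operad $\cP=\sqcup_{n\geq1}\cP(n)$ with
all $\cP(n)$ finite and $\cP(1)=\{\id\}$. We write $|u|$ for the arity, $\gamma$
and $\circ_i$ for the total and partial compositions, and
$\bQ=\cQ\setminus\{\id\}$ for $\cQ\subset\cP$. An input $i$ of $u$ is {\em inner}
if $1<i<|u|$. The {\em mirror} of an operad, or of a statement, is obtained by
reversing the order of all inputs. Coefficient rings $A$ are commutative and
unital. For a set $T$, we denote by $\Z\langle T\rangle$ and $\Z[T]$ the free
associative and free commutative rings on variables $z_t$, $t\in T$.

\tableofcontents


\section{Multiplicative series}

In this section we formulate the problem for a general operad, and then recall
the case of trees.

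\subsection{Multiplicative series expanded over a set-operad}

Let $\Gd_\cP(A)$ be the set of formal sums $\varphi=\sum_{u\in\cP}\varphi_u\,u$
with $\varphi_u\in A$ and $\varphi_\id=1$. It is a group for the composition
\[
(\varphi\circ\psi)_u=\sum_{u=\gamma(v;q_1,\dots,q_n)}
\varphi_v\,\psi_{q_1}\cdots\psi_{q_n}.
\]
We call the tuples $(v;q_1,\dots,q_n)$ in this sum the {\em decompositions} of
$u$. The free algebra $\Z\langle\bP\rangle$, with $z_\id=1$ and
$\deg z_u=|u|-1$, is a connected graded Hopf algebra for
\[
\Delta^{\mathrm{dif}}(z_u)=\sum_{u=\gamma(v;q_1,\dots,q_n)}
z_v\otimes z_{q_1}\cdots z_{q_n},
\]
and its abelian quotient represents $\Gd_\cP$. These facts are proved in
\cite[Section~2.1]{F} over $\Q$. They hold over $\Z$ because the structure
constants are integers.

\begin{definition}
Let $\id\in\cQ\subset\cP$, and let $*:\bQ\times\bQ\to\bQ$ be any map. Set
\[
X_{\cQ,*}(A)=\{\varphi\in\Gd_\cP(A)\ :\ \varphi_u=0\text{ for }u\notin\cQ,\ \
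\varphi_{u*v}=\varphi_u\varphi_v\text{ for }u,v\in\bQ\}.
\]
If this is a subgroup for every $\Q$-algebra $A$, we call $X_{\cQ,*}$ a {\em
multiplicative subgroup} of $\Gd_\cP$, with {\em support} $\cQ$.
\end{definition}

\noindent{\bf Example.}
For the associative operad, with $x^m*x^n=x^{m+n-1}$, we get the group of the
homographies $x/(1-cx)$.
\bigskip

Every operad is a monoid, with unit $\id$, for the {\em concatenation}
$u\cdot v:=u\circ_{|u|}v$. We write
\[
u\rhd v\qquad\text{if}\qquad u\cdot v=v\circ_1u .
\]
The mirror of the relation $u\rhd v$ is $v\rhd u$.

\begin{lemma}\label{slide}
Suppose that $u\rhd v$.
\begin{enumerate}
\item[(a)] For any $w$, we have $u\circ_iw\rhd v$ if $i<|u|$, and
$u\rhd v\circ_jw$ if $j>1$.
\item[(b)] If $u'\rhd v$, then $u\cdot u'\rhd v$. If $u\rhd v'$, then
$u\rhd v\circ_1v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each item the second assertion is the mirror of the first. For $i<|u|$,
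\[
(u\circ_iw)\cdot v=(u\cdot v)\circ_iw=(v\circ_1u)\circ_iw=v\circ_1(u\circ_iw).
\]
For (b), we have
$u\cdot u'\cdot v=u\cdot(v\circ_1u')=(u\cdot v)\circ_{|u|}u'
=(v\circ_1u)\circ_{|u|}u'=v\circ_1(u\cdot u')$.
\end{proof}

\subsection{Multiplicative tree-expanded series}\label{trees}

The tree $s/t$ is obtained by grafting $s$ on the first leaf of $t$, and
$s\un t$ by grafting $t$ on the last leaf of $s$. Both products have unit $1$. The
set $Y\setminus\{1\}$ is the {\em duplicial operad} $\Dup$, whose inputs are the
internal vertices and whose identity is $\y$. By \cite{Loday} and
\cite[Section~2.2]{F}, it is presented by the generators $a=\y/\y$ and
$b=\y\un\y$, which act by $\gamma(a;s,t)=s/t$ and $\gamma(b;s,t)=s\un t$, and by
the relations
\begin{equation}\label{dup}
a\rhd a,\qquad a\rhd b,\qquad b\rhd b .
\end{equation}

Put $V(t)=\y\un t$ and $V'(t)=t/\y$. The monoid $(Y,/)$ is free on the $V(t)$, and
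$(Y,\un)$ is free on the $V'(t)$. The non-commutative charge Hopf algebra
$\cH^{\alpha,\mathrm{nc}}$ of \cite{BF} is the algebra $(\Q Y,/)$, with the
coproduct determined by $\delta^\alpha(\y)=\y\otimes1$ and
\begin{equation}\label{recursion}
\begin{split}
\Delta^\alpha V(t)&=1\otimes V(t)+\delta^\alpha V(t),\\
\delta^\alpha V(t)&=(V\otimes\mathrm{Id})
\big[\Delta^\alpha(t^l)/\delta^\alpha V(t^r)\big]
\qquad\text{for }t=t^l/V(t^r).
\end{split}
\end{equation}
Its abelian quotient is $\Ha$. In our terms, Frabetti's theorem states that
$\cQ=Y/\y$, with the product $(s/\y)*(t/\y)=s/t/\y$, gives a multiplicative
subgroup $\Ga$, and that $\Ha$ represents it.


\section{Alphabetic set-operads}

In this section we introduce the operads which will turn out to be the supports
of the multiplicative subgroups. We compute their compositions and list them by
generators and relations. Then we apply the results to trees.

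\subsection{Set-operads of sorted words}

Let $\cQ$ be an operad, and let $T\subset\bQ$ be a set of {\em letters} with a
total preorder $\preceq$. We write $s\sim t$ if $s\preceq t\preceq s$, and
$s\prec t$ if $t\not\preceq s$. A {\em class} is an equivalence class of $\sim$. A
{\em sorted word} is a sequence of letters $t_1\preceq\dots\preceq t_k$, with
$k\geq0$, and its {\em value} is the concatenation $t_1\cdots t_k$.

\begin{definition}
The operad $\cQ$ is {\em alphabetic} if $T$ and $\preceq$ can be chosen so that:
\begin{enumerate}
\item[(A1)] every element of $\cQ$ is the value of exactly one sorted word;
\item[(A2)] $s\rhd t$ for all letters $s\preceq t$;
\item[(A3)] for all letters $s,t$, the element $t\circ_is$ is a letter in the
class of $t$, except when $i=1$ and $s\preceq t$, or $i=|t|$ and $t\preceq s$.
\end{enumerate}
The {\em content} of the element with sorted word $(t_1,\dots,t_k)$ is the
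multiset $t_1+\dots+t_k$.
\end{definition}

By (A2) and Lemma~\ref{slide}, every sorted word satisfies
\begin{equation}\label{split}
t_1\cdots t_j\ \rhd\ t_{j+1}\cdots t_k\qquad(0\leq j\leq k).
\end{equation}
The inputs of a sorted word $v=v_1\cdots v_k$ are the inner inputs of its letters
and $k+1$ further inputs, the {\em joints}. The joint number $j$, for
$0\leq j\leq k$, lies after $v_j$ and before $v_{j+1}$. A sorted word $r_j$ to be
inserted at this joint splits as $r_j=r_j^-\cdot r_j^0\cdot r_j^+$. Here $r_j^-$
consists of the letters $\prec v_j$, and $r_j^+$ of the letters $\succ v_{j+1}$;
the words $r_0^-$ and $r_k^+$ are empty.

The next lemma does not use (A1). This will matter in Section~\ref{converse}.

\begin{lemma}\label{insertion}
Assume (A2) and (A3). In a sorted word $v=v_1\cdots v_k$, with $k\geq1$, insert
sorted words $r_0,\dots,r_k$ at the joints, and a list $\mathbf q_j$ of sorted
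words at the inner inputs of each $v_j$. Then
\[
w_j=\gamma(v_j;\,r_{j-1}^+,\,\mathbf q_j,\,r_j^-)
\]
is a letter in the class of $v_j$, and the result of the insertion is the value of
the sorted word
\begin{equation}\label{result}
r_0^0\cdot w_1\cdot r_1^0\cdot w_2\cdots w_k\cdot r_k^0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $t$ be a letter and $r=s_1\cdots s_m$ a sorted word. Then $t\circ_ir$ is a
letter in the class of $t$ in each of the following cases: $i$ is inner; $i=|t|$
and all $s_h\prec t$; $i=1$ and all $s_h\succ t$. In the first two cases, insert
$s_1,\dots,s_m$ successively and apply (A3). In the third, (\ref{split}) gives
$r=s_m\circ_1(s_1\cdots s_{m-1})$, and we insert the letters in the opposite
order.

Now let $t\preceq t'$ be letters, and split $r=r^-\cdot r^0\cdot r^+$ for the joint
between them. We have just seen that $\tilde t=t\cdot r^-$ and
$\tilde t'=t'\circ_1r^+$ are letters, with $\tilde t\sim t$ and
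$\tilde t'\sim t'$. Applying (A2), and then (\ref{split}) twice, we get
\[
(t\cdot t')\circ_{|t|}r
=t'\circ_1(\tilde t\cdot r^0\cdot r^+)
=t'\circ_1\big(r^+\circ_1(\tilde t\cdot r^0)\big)
=\tilde t'\circ_1(\tilde t\cdot r^0)
=\tilde t\cdot r^0\cdot\tilde t'.
\]
The two extreme joints are treated in the same way, omitting $t$ or $t'$. This
proves the lemma when a single input is filled. Such an insertion does not change
the classes of the letters adjacent to the other joints, and the other inner
inputs remain inner. So we may fill the inputs one at a time.
\end{proof}

\begin{corollary}\label{intrinsic}
The letters and the preorder of an alphabetic operad are determined by the operad.
\end{corollary}

\begin{proof}
We claim that the elements of $\bQ\setminus T$ are the products $u\cdot v$ with
$u,v\in\bQ$ and $u\rhd v$. One inclusion is (\ref{split}). Conversely, if
$u\cdot v=v\circ_1u$ were a letter, Lemma~\ref{insertion} would force both $u$ and
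$v$ to be letters in its class. Then $(u,v)$ would be a sorted word, against (A1).
So $T$ is determined. Finally, $s\preceq t$ if and only if $s\cdot t\notin T$.
\end{proof}

\subsection{Generators and relations}

Let $S=\sqcup_{n\geq2}S(n)$ be a collection of finite sets, with a total preorder
on $S$. Let $\cF(S)$ be the operad generated by $S$ with the relations $s\rhd t$
for all $s\preceq t$.

Elements of $\cF(S)$ are represented by planar trees with vertices labelled by
$S$. The {\em left} and {\em right branches} of such a tree are the paths from the
root vertex to the first and to the last leaf. Call a tree with at least one
vertex {\em prime} if its root label is strictly smaller than the other labels on
the left branch, and strictly greater than the other labels on the right branch.

\begin{theorem}\label{presentation}
The operad $\cF(S)$ is alphabetic. Its letters are the elements represented by
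prime trees, preordered by their root labels.

An operad is alphabetic if and only if it is the quotient of some $\cF(S)$ by a
set of relations $t=t'$, where $t\sim t'$ are letters of the same arity.
\end{theorem}

\begin{proof}
We use the classical rotation argument for associativity. Orient the relations as
$t\circ_1s\to s\cdot t$. Each step decreases the number of pairs of vertices in
which one lies above the first input of the other, so the rewriting terminates.
The only overlaps are $r\circ_1(t\circ_1s)$ with $s\preceq t\preceq r$, and both
reductions lead to $s\cdot t\cdot r$, because $s\preceq r$. By Newman's lemma (a
terminating, locally confluent system has unique normal forms), each element is
represented by a unique {\em reduced} tree. In a reduced tree, a vertex grafted on
the first input of another one has a strictly greater label.

A step can only add a label $s\preceq t$ next to a label $t$ on the right branch,
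and remove a label $t\succeq s$ next to a label $s$ on the left branch. So it
preserves the class of the maximum of the right branch and that of the minimum of
the left branch. In a prime tree no step involves the root. Applying the previous
observation to its first and last subtrees, we see that a prime tree reduces to a
prime tree with the same root label. Thus the letters and their preorder are well
defined.

Cut the right branch of a reduced tree just below each vertex whose label is
$\succeq$ all the labels below it. The pieces are reduced prime trees, and they
form a sorted word. Conversely, the concatenation of a sorted word of reduced
prime trees is reduced, and cutting it gives back the word. This proves (A1).

If $u\preceq v$ are prime trees, every label on the right branch of $u$ is
$\preceq$ every label on the left branch of $v$. Write $u=u_1\cdots u_k$ and
$v=v_1\circ_1\cdots\circ_1v_m$, with one factor for each vertex of these branches.
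Lemma~\ref{slide}(a) gives $u_i\rhd v_j$ for all $i,j$, and Lemma~\ref{slide}(b)
gives $u\rhd v$. This proves (A2). Outside the exceptions of (A3), grafting a
prime tree on a prime tree gives a prime tree with unchanged root. This proves
(A3).

Next, let $\equiv$ be the congruence on $\cF(S)$ generated by relations as in the
statement. Write $u\approx u'$ if the sorted words of $u$ and $u'$ have the same
length, and their letters satisfy $t_j\equiv t_j'$ and $t_j\sim t_j'$ for all $j$.
This equivalence relation is contained in $\equiv$ and contains the given
relations. It is a congruence, because the pattern of (\ref{result}) depends only
on the arities and the classes of the letters involved. So $\approx$ equals
$\equiv$, and (A1)--(A3) pass to the quotient.

Finally, let $\cQ$ be alphabetic with letters $T$. By (A1) and (A2) there is a
surjective morphism $\cF(T)\to\cQ$. By Lemma~\ref{insertion} in $\cF(T)$, a letter
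with root label $t$ has the form $\gamma(t;q_1,\dots,q_n)$, where the letters of
$q_1$ are $\succ t$ and those of $q_n$ are $\prec t$. By induction on the arity and
Lemma~\ref{insertion} in $\cQ$, its image is a letter in the class of $t$. By (A1),
two sorted words therefore have the same image if and only if they have the same
image letter by letter. So $\cQ$ is a quotient of the required form.
\end{proof}

\noindent{\bf Example.}
Take one generator in each arity, all in the same class. This is the presentation,
given in \cite{EFKP}, of the gap-insertion operad of noncrossing partitions. Three
strictly ordered binary generators give the triplicial operad \cite{Leroux}. A
single ternary generator $s$, with $s\circ_1s=s\circ_3s$, gives an alphabetic
operad without any binary operation.

\subsection{The letters of the duplicial operad}

For $t\in Y$, put $L(t)=V(t)/\y$ and $R(t)=\y\un V'(t)$.

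\begin{proposition}\label{dup-letters}
The operad $\Dup$ is alphabetic, with two classes
$\{L(t)\}_{t\in Y}\prec\{R(t)\}_{t\in Y}$. The value of a sorted word is
\begin{multline}\label{dup-word}
L(t_1)\cdots L(t_k)\cdot R(s_1)\cdots R(s_m)\\
=V(t_1)/\cdots/V(t_k)\,/\,\y\,\un\,V'(s_1)\un\cdots\un V'(s_m).
\end{multline}
\end{proposition}

\begin{proof}
By (\ref{dup}) we have $\Dup=\cF(\{a\prec b\})$. By Lemma~\ref{insertion}, the
letters with root $a$ are the $\gamma(a;q,\y)=q/\y$ with $q$ a word in the class
of $b$. Likewise the letters with root $b$ are the $\y\un q$ with $q$ a word in the
class of $a$. We have $L(t)\cdot u=V(t)/u$ and $R(s)\circ_1u=u\un V'(s)$. Using
(\ref{split}) and induction on the arity, it follows that the letters are the
$L(t)$ and the $R(t)$, that (\ref{dup-word}) holds, and that the words in the
classes of $a$ and $b$ fill $Y/\y$ and $\y\un Y$ respectively.
\end{proof}


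\section{Groups of multiplicative diffeomorphisms}

In this section we attach a group and a non-commutative Hopf algebra to each
alphabetic operad. On trees we obtain the group $\Gb$, and we recover $\Ga$ from
one of the two classes of letters.

\subsection{Group of series expanded over an alphabetic set-operad}

Let $\cQ$ be alphabetic, with letters $T$. Set
\[
\Gm_\cQ(A)=\{\varphi\in\Gd_\cQ(A)\ :\
\varphi_{t_1\cdots t_k}=\varphi_{t_1}\cdots\varphi_{t_k}
\text{ for all sorted words}\}.
\]
Let $\sigma:\Z\langle\bQ\rangle\to\Z\langle T\rangle$ be the ring morphism with
$\sigma(z_u)=z_{t_1}\cdots z_{t_k}$, where $(t_1,\dots,t_k)$ is the sorted word of
$u$. For a class $C$, let $\cQ_C$ be the set of the words with all letters in $C$.
By Lemma~\ref{insertion} it is a suboperad, and it is alphabetic with one class.

\begin{theorem}\label{existence}
Let $\cQ$ be an alphabetic operad.
\begin{enumerate}
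\item[(a)] The ring $\Z\langle T\rangle$ is a connected graded Hopf algebra for
\[
\Delta(z_t)=1\otimes z_t+\sum_{\substack{t=\gamma(s;q_1,\dots,q_n)\\ s\in T}}
z_s\otimes\sigma(z_{q_1}\cdots z_{q_n}),
\]
and $\sigma$ is a surjective morphism of Hopf algebras.
\item[(b)] For every commutative ring $A$, the set $\Gm_\cQ(A)$ is a subgroup of
$\Gd_\cQ(A)$. The functor $\Gm_\cQ$ is represented by the abelian quotient $\Z[T]$.
\item[(c)] If there are finitely many classes $C_1,\dots,C_r$, listed in any order,
the composition is a bijection
$\Gm_{\cQ_{C_1}}(A)\times\dots\times\Gm_{\cQ_{C_r}}(A)\to\Gm_\cQ(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{insertion}, a letter $t$ has two kinds of decompositions. One is
$(\id;t)$. The others, which we call {\em rooted}, are of the form
$(s;q_1,\dots,q_n)$, where $s\sim t$ is a letter, the letters of $q_1$ are
$\succ s$, and those of $q_n$ are $\prec s$. In particular
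$\Delta(z_t)=(\sigma\otimes\sigma)\Delta^{\mathrm{dif}}(z_t)$.

Let $u=t_1\cdots t_m$ be a sorted word. We claim that a decomposition of $u$
amounts to a decomposition of each of its letters. The decomposition $(\id;u)$
corresponds to the choice of $(\id;t_h)$ for all $h$. Given any other one,
(\ref{result}) is the sorted word of $u$. We give to the letter $w_j$ the rooted
decomposition $(v_j;r_{j-1}^+,\mathbf q_j,r_j^-)$, and to each letter $t$ of an
$r_j^0$ the decomposition $(\id;t)$.

Conversely, a choice of decompositions of the $t_h$, of which $k\geq1$ are rooted,
determines all the $v_j$, $\mathbf q_j$, $r_j^\pm$ and $r_j^0$. The word
$v_1\cdots v_k$ is sorted, because $v_j\sim w_j$. Letter by letter we have
\[
r_j^-\prec v_j\preceq r_j^0\preceq v_{j+1}\prec r_j^+ ,
\]
so $r_j=r_j^-\cdot r_j^0\cdot r_j^+$ is sorted and splits back into these three
parts. The two constructions are thus inverse to each other.

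Read from left to right, the inserted words are
$r_0^0,r_0^+,\mathbf q_1,r_1^-,r_1^0,r_1^+,\mathbf q_2,\dots$. This is also the
order in which they occur in the decompositions of $t_1,\dots,t_m$. Hence
\[
(\sigma\otimes\sigma)\Delta^{\mathrm{dif}}(z_u)
=\Delta(z_{t_1})\cdots\Delta(z_{t_m})=\Delta(\sigma z_u).
\]
Since $\sigma$ is graded and surjective, $\Z\langle T\rangle$ is a connected graded
bialgebra, hence a Hopf algebra. This proves (a). The characters of
$\Z\langle\bQ\rangle$ which factor through $\sigma$ are the elements of
$\Gm_\cQ(A)$, which proves (b).

For (c), the coefficient of a letter $t\in C_j$ in
$\varphi^1\circ\dots\circ\varphi^r$ is $\varphi^j_t$ plus an integer polynomial in
coefficients of letters of smaller arity. Given the composite, we can therefore
solve uniquely for the $\varphi^j_t$, by induction on $|t|$.
\end{proof}

By (A1), the set $\cQ$ is the restricted direct product of the free monoids on its
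classes. For this monoid law $*$ we have $X_{\cQ,*}=\Gm_\cQ$. So $\Gm_\cQ$ is a
multiplicative subgroup.

\subsection{The two-sided charge group on trees}

For $f,g\in A[[Y]]$, let $\Phi_f$ be the inverse of $1-\y\un f$ for the over
product, and let $\Psi_g$ be the inverse of $1-g/\y$ for the under product. Put
\[
\beta_{f,g}=\Phi_f\,/\,\y\,\un\,\Psi_g,\qquad
\Gb(A)=\{\beta_{f,g}:f,g\in A[[Y]]\}.
\]
The series $\beta_{f,0}$ form $\Ga(A)$, and the series $\beta_{0,g}$ form its
mirror image $G^{\bar\alpha}(A)$.

\begin{theorem}\label{two-sided}
For every commutative ring $A$, the set $\Gb(A)$ is a subgroup of $\Gd_{\Dup}(A)$.
Each of its elements is uniquely the composite of an element of $\Ga(A)$ and an
element of $G^{\bar\alpha}(A)$. Its coordinate ring is the polynomial ring on the
trees $L(t)$ and $R(t)$, and it lifts to a Hopf algebra structure on the free
associative ring on these trees.

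For the suboperad $Y/\y$, the group of Theorem~\ref{existence} is $\Ga$, and the
two Hopf algebras are integral forms of $\cH^{\alpha,\mathrm{nc}}$ and $\Ha$.
\end{theorem}

\begin{proof}
Expand $\Phi_f$ and $\Psi_g$ as geometric series. The coefficient of the tree
(\ref{dup-word}) in $\beta_{f,g}$ is
$f_{t_1}\cdots f_{t_k}\,g_{s_1}\cdots g_{s_m}$. Therefore $\Gb=\Gm_{\Dup}$,
$\Ga=\Gm_{Y/\y}$ and $G^{\bar\alpha}=\Gm_{\y\un Y}$, and Theorem~\ref{existence}
applies.

It remains to compare the coproduct for $Y/\y$ with (\ref{recursion}). Identify
$\sigma(z_{t/\y})$ with the tree $t$, so that $z_{L(t)}=V(t)$. Write
$\Delta V(t)=1\otimes V(t)+\delta V(t)$. Then $\delta(\y)=\y\otimes1$. For
$t=t^l/V(t^r)$, the rooted decompositions of $L(t)$ in $Y/\y$ are the
$(L(s);\y,\mathbf q,\y)$ with $\gamma(s;\mathbf q)=t$. They correspond to the
decompositions $(s/\y;\mathbf q,\y)$ of the word $t/\y$ whose last entry is the
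identity. In the bijection of the previous proof, these are the decompositions in
which the last letter $L(t^r)$ receives a rooted decomposition. Hence
$\delta V(t)=(V\otimes\mathrm{Id})[\Delta(t^l)/\delta V(t^r)]$, which is
(\ref{recursion}).
\end{proof}

\begin{remark}
The law of $\Gb$ has a closed form. Let $\psi=\beta_{f,g}$, and let
$h\mapsto h^\psi$ be the substitution of $\psi$ for $\y$, which respects both
products. Since $\psi\un h^\psi=\Phi_f/(\y\un\Psi_g\un h^\psi)$, we have
\[
(1-\psi\un h^\psi)^{-1}/\Phi_f=(1-\y\un f-\y\un\Psi_g\un h^\psi)^{-1}.
\]
Together with the mirror identity, this gives
\[
\beta_{h,k}\circ\beta_{f,g}=\beta_{\,f+\Psi_g\un h^\psi,\ \,g+k^\psi/\Phi_f}.
\]
\end{remark}

\noindent{\bf Example.}
The series called $\mathsf B$, $\mathsf C$ and $\mathsf D$ in \cite[Section~3]{CF}
are $\beta_{-w,-1}$, $\beta_{1,0}$ and $\beta_{0,1}$. Thus $\Gb$ also contains the
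series $\mathsf C\circ\mathsf D^{-1}$, whose coefficients are shown there to be
values of the M\"obius function of the Tamari lattices.


\section{Classification of the multiplicative subgroups}\label{converse}

In this section we prove that Theorem~\ref{existence} produces every
multiplicative subgroup. We first translate the group property into rules for
counting decompositions. These rules determine the composites of two letters, and
then the whole operad. We end with the consequences for trees.

\subsection{Content of an operation}

Until Theorem~\ref{classification}, we fix $(\cQ,*)$ and we suppose only that
$X(A)=X_{\cQ,*}(A)$ is closed under composition for every $\Q$-algebra $A$. This
hypothesis is invariant under mirror symmetry.

The series $\zeta=\sum_{u\in\cQ}u$ belongs to $X(\Q)$. Since $\zeta\circ\zeta$ is
supported on $\cQ$, the set $\cQ$ is a suboperad, and we may work inside it. We now
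call {\em letters} the elements of
\[
T=\bQ\setminus(\bQ*\bQ).
\]

\begin{lemma}\label{content}
Every $u\in\bQ$ is a bracketed $*$-product of letters. The multiset $c(u)$ of its
factors depends only on $u$.
\end{lemma}

\begin{proof}
We use an analogue of the zeta polynomial of a poset. For $n\geq0$, let $Z_u(n)$ be
the coefficient of $u$ in the $n$-fold composite of $\zeta$. The difference
$Z_u(n+1)-Z_u(n)$ is a fixed linear combination of the $Z_v(n)$ with $|v|<|u|$, so
$Z_u$ is a polynomial. For $u\in\bQ$ its degree is positive, because $Z_u(0)=0$ and
$Z_u(1)=1$. Since $Z_{u*v}=Z_uZ_v$, the first assertion follows by induction on
this degree.

If $c=\sum c_t\,t$ is the multiset of factors in some expression of $u$, then
$\varphi_u=\prod\varphi_t^{c_t}$ for all $\varphi\in X(A)$. Suppose that
$c=t_1+\dots+t_k$ and $c'\neq c$ are two such multisets, where $c'$ has at least $k$
elements. Over $A=\Q[\epsilon_1,\dots,\epsilon_k]/(\epsilon_1^2,\dots,\epsilon_k^2)$
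the series $\id+\epsilon_it_i$ belong to $X(A)$, and so does their composite
$\varphi$. Up to terms of higher order, $\varphi_t=\sum_{t_i=t}\epsilon_i$. Hence
\[
\prod\varphi_t^{c_t}=\Big(\prod c_t!\Big)\epsilon_1\cdots\epsilon_k\neq0,
\qquad \prod\varphi_t^{c'_t}=0,
\]
which is a contradiction.
\end{proof}

We call $c(u)$ the {\em content} of $u$, and its cardinality $\ell(u)$ the {\em
length}. We set $c(\id)=0$. Lemma~\ref{words} will show that this agrees with the
content defined in Section~2. Since $c(u*v)=c(u)+c(v)$, we have:
\begin{enumerate}
\item[(C1)] Every finite multiset of letters is a content. The only elements of
content $s+t$ are $s*t$ and $t*s$.
\end{enumerate}

For a letter $s$, an {\em $s$-deletion} of $u$ is a pair $(v,i)$ such that
$v\circ_is=u$. Write $z^c=\prod z_t^{c_t}\in\Q[T]$, and let $\xi_s$ be the
derivation of $\Q[T]$ defined on the generators by
\[
\xi_s(z_t)=\sum_{v\circ_is=t}z^{c(v)} .
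\]
The series $\sum_uz^{c(u)}u$ and $\id+\epsilon s$ belong to
$X(\Q[T][\epsilon]/(\epsilon^2))$. Their composite is multiplicative, and its term
in $\epsilon$ gives
\begin{equation}\label{derivation}
\sum_{v\circ_is=u}z^{c(v)}=\xi_s\big(z^{c(u)}\big)\qquad\text{for all }u\in\cQ .
\end{equation}
The constant term of $\xi_s(z_t)$ is $1$ if $s=t$, and $0$ otherwise. The terms of
lowest degree in (\ref{derivation}) therefore give the following rule.
\begin{enumerate}
\item[(C2)] Every $s$-deletion $(v,i)$ of $u$ has $\ell(v)\geq\ell(u)-1$. Call it
{\em tight} if equality holds; in that case $c(u)=c(v)+s$. The number of tight
$s$-deletions of $u$ is the multiplicity of $s$ in $c(u)$.
\end{enumerate}

\subsection{Composites of two letters}

For letters $s,t$, the element $t\circ_is$ is either a letter or has content $s+t$.
Let $I(t,s)$ be the set of the $i$ for which it has content $s+t$. By (C1) and (C2):
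\begin{enumerate}
\item[(C3)] The set $I(t,t)$ has two elements, and both give $t*t$. If $s\neq t$,
the map $i\mapsto t\circ_is$ is a bijection from $I(t,s)$ to the set of the one or
two elements of content $s+t$.
\end{enumerate}
We also use the following remark. {\em If a composite of three letters has length
$3$, then any two adjacent letters in it have a composite of length $2$.} Otherwise
the element would be a composite of two letters.

\begin{lemma}\label{square}
Every letter $t$ satisfies $I(t,t)=\{1,|t|\}$. In particular $t\rhd t$.
\end{lemma}

\begin{proof}
Let $I(t,t)=\{i<j\}$, $n=|t|$, and $e=t\circ_it=t\circ_jt$. An element of content
$3t$ has three tight deletions $(e,k)$. We apply the remark to $e\circ_kt$. The
expression $e=t\circ_it$ shows that the three values of $k$ are
$2i-1<i+j-1<j+n-1$. The expression $e=t\circ_jt$ shows that they are
$i<i+j-1<2j-1$. Hence $i=1$ and $j=n$.
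\end{proof}

\begin{lemma}\label{root}
If $s$, $t$ and $u=t\circ_is$ are letters, then $1$ and $|u|$ belong to $I(u,t)$.
\end{lemma}

\begin{proof}
For $k\in\{1,|u|\}$, the element $u\circ_ku=(u\circ_kt)\circ_{k-1+i}s$ has content
$2u$. Since $s\neq u$, it has no tight $s$-deletion. So $u\circ_kt$ is not a letter.
\end{proof}

\begin{lemma}\label{nonletter}
Let $p$ be a letter and $v\in\bQ$. If $p\rhd v$, then $p\cdot v$ is not a letter. If
$v\rhd p$, then $v\cdot p$ is not a letter.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the first assertion. Suppose that
$w=p\cdot v=v\circ_1p$ is a letter. Since $p\rhd p$,
\[
w\circ_1p=v\circ_1(p\circ_1p)=v\circ_1(p\cdot p)=w\circ_{|p|}p .
\]
As $w\neq p$, the injectivity in (C3) shows that $w'=w\circ_1p$ is a letter.
Lemma~\ref{slide}(a) gives $p\rhd w$, so $w'=p\cdot w$. The same argument, with $w$
in place of $v$, now shows that $w'\circ_1p$ is a letter. This contradicts
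Lemma~\ref{root} applied to $w'=p\circ_{|p|}w$.
\end{proof}

\begin{lemma}\label{ends}
Let $p\neq q$ be letters, and let $e=p\circ_iq=q\circ_jp$ have length $2$. Then
$(i,j)=(|p|,1)$ or $(i,j)=(1,|q|)$.
\end{lemma}

\begin{proof}
{\em Step 1. If $i<|p|$ and $j<|q|$, then $q\cdot p$ and $p\cdot q$ have length $2$.}

Suppose that $r=q\cdot p$ is a letter, and put $w=e\cdot p$. Since $p\rhd p$ and
$i<|p|$, we have $e\rhd p$. So $w$ is not a letter, by Lemma~\ref{nonletter}. Since
$j<|q|$, we also have $w=r\circ_jp$. Thus $c(w)=p+r$, the only tight $p$-deletion of
$w$ is $(r,j)$, and $w=p\circ_hr$ for some $h$.

Let $K=\{k:q\circ_kp=r\}$; this set contains $|q|$. The element $w$ has the
$p$-deletions
\begin{equation}\label{list}
(p\circ_hq,\ h-1+k),\qquad k\in K .
\end{equation}
The one with $k=|q|$ is not tight, because $h-1+|q|>j$. So $p\circ_hq$ has content
$p+q$.

By (\ref{derivation}), the number of $p$-deletions $(v,m)$ of $w$ with $c(v)=p+q$ is
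the coefficient of $z_pz_q$ in $\xi_p(z_pz_r)=z_r+z_p\,\xi_p(z_r)$. This coefficient
is the cardinality of $K$. So (\ref{list}) lists all such deletions, and
$(e,|e|)$ is one of them. The equality $p\circ_hq=e$ gives $h=i$, by (C3). But then
$h-1+k<|p|-1+|q|=|e|$ for all $k\in K$, a contradiction. Exchanging $p$ and $q$
gives the assertion on $p\cdot q$.
\medskip

{\em Step 2. Reduction to one configuration.}

If the lemma fails, then either $i<|p|$ and $j<|q|$, or $i>1$ and $j>1$. By mirror
symmetry we may assume the former. Step~1 and (C3) give $I(p,q)=\{i,|p|\}$ and
$I(q,p)=\{j,|q|\}$. The second element of content $p+q$ is therefore
$f=p\cdot q=q\cdot p$. The mirror of Step~1, applied to $f$, shows that $1$ belongs
to $I(p,q)$ and to $I(q,p)$. Hence $i=j=1$, and
\[
e=p\circ_1q=q\circ_1p,\qquad f=p\cdot q=q\cdot p .
\]

{\em Step 3. This configuration is impossible.}

We may assume $|q|\leq n:=|p|$. Let $w$ have content $2p+q$. It has exactly two
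tight $p$-deletions. Its tight $q$-deletion gives $w=(p\cdot p)\circ_kq$, and
$k\in\{1,n,2n-1\}$ by the remark following (C3).

For $k=1$, the relations $p\rhd p$ and $p\circ_1q=q\circ_1p$ give
\begin{equation}\label{three}
e\cdot p=(p\cdot p)\circ_1q=p\circ_1e=e\circ_1p=q\circ_1(p\cdot p)=e\circ_np .
\end{equation}
So $w$ has tight $p$-deletions at the three positions $1<n<|e|$, which is
impossible. The case $k=2n-1$ is the mirror of this one.

For $k=n$ we have $w=p\circ_1f=e\circ_{|q|}p=q\circ_1(p\circ_{|q|}p)$. Since $w$ has
length $3$, we get $|q|\in I(p,p)$, that is, $|q|=n$. So $w$ is again the element
(\ref{three}).
\end{proof}

For letters, define $s\preceq t$ to mean $s\rhd t$.

\begin{lemma}\label{preorder}
The relation $\preceq$ is a total preorder on $T$, and (A2) and (A3) hold.
\end{lemma}

\begin{proof}
By (C3) and Lemmas~\ref{square}, \ref{nonletter} and \ref{ends}, the element
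$t\circ_is$ has length $2$ if and only if $i=1$ and $s\preceq t$, or $i=|t|$ and
$t\preceq s$. Since $I(t,s)$ is never empty, $\preceq$ is reflexive and total. In
all other cases $u=t\circ_is$ is a letter, and Lemma~\ref{root} gives
$t\preceq u\preceq t$.

Suppose that $p\preceq q\preceq r$ and $p\not\preceq r$. Then $p\cdot r$ is a letter,
and $|p|$ is one of its inner inputs. So
$p\cdot q\cdot r=p\cdot(r\circ_1q)=(p\cdot r)\circ_{|p|}q$ is a letter. But
$p\rhd q\cdot r$ by Lemma~\ref{slide}(a), and this contradicts
Lemma~\ref{nonletter}.
\end{proof}

\subsection{Multiplicative subgroups over a general set-operad}

We still have to exclude that two sorted words have the same value.

\begin{lemma}\label{words}
Every $u\in\cQ$ is the value of exactly one sorted word $(t_1,\dots,t_k)$, and
$c(u)=t_1+\dots+t_k$.
\end{lemma}

\begin{proof}
Lemma~\ref{insertion} is now available. It shows that the insertion of a letter $s$
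at an input of a sorted word performs one of two moves:
\begin{itemize}
\item it adds the letter $s$ at a place where the word remains sorted;
\item it replaces one letter $r$ by $r\circ_ks$, for an input $k$ of $r$ such that
$r\circ_ks$ is a letter.
\end{itemize}
Each such move comes from exactly one input of the word. Indeed, a move of the
second kind with $k=1$, or with $k=|r|$, comes from the joint before, or after, $r$.

Every $u\neq\id$ has a tight deletion. By induction on the length, every element is
therefore the value of a sorted word. A sorted word with at least two letters does
not have a letter as its value, by (\ref{split}) and Lemma~\ref{nonletter}. The
moves do not shorten words, so $v\circ_is$ can be a letter only if $v$ is $\id$ or a
letter. Thus
\[
\xi_s(z_t)=\delta_{s,t}+\sum_{r\in T,\ r\circ_ks=t}z_r .
\]

Let $W_u\in\Q[T]$ be the sum of the monomials $z_{t_1}\cdots z_{t_k}$ over the
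finitely many sorted words of value $u$. Applying $\xi_s$ to such a monomial undoes
one move in all possible ways. The words so obtained are sorted, because
$r\sim r\circ_ks$. Hence
\[
\xi_s(W_u)=\sum_{v\circ_is=u}W_v .
\]
We prove that $W_u=z^{c(u)}$ by induction on $|u|$, starting from $W_\id=1$. For
$u\neq\id$, the induction hypothesis and (\ref{derivation}) show that
$W_u-z^{c(u)}$ is killed by every $\xi_s$. If this polynomial were not zero, its
homogeneous part of lowest degree would be killed by every $\partial/\partial z_s$,
and so would be a constant. But it has no constant term. So $W_u=z^{c(u)}$, which is
the statement.
\end{proof}

\begin{theorem}\label{classification}
Let $\cP$ be an operad, let $\id\in\cQ\subset\cP$, and let $*$ be any binary
operation on $\bQ$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The set $X_{\cQ,*}(A)$ is closed under composition for every commutative
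$\Q$-algebra $A$.
\item[(ii)] The set $X_{\cQ,*}(A)$ is a subgroup of $\Gd_\cP(A)$ for every
commutative ring $A$.
\item[(iii)] The set $\cQ$ is an alphabetic suboperad of $\cP$, the content of $u*v$
is always the sum of the contents of $u$ and $v$, and every word with at least two
letters is a $*$-product.
\end{enumerate}
In this case $X_{\cQ,*}=\Gm_\cQ$. Consequently $\cQ\mapsto\Gm_\cQ$ is a bijection
from the alphabetic suboperads of $\cP$ to the multiplicative subgroups of
$\Gd_\cP$.
\end{theorem}

\begin{proof}
Lemmas~\ref{content}, \ref{preorder} and \ref{words} show that (i) implies (iii).
Assume (iii). The additivity of the content gives $\Gm_\cQ\subset X_{\cQ,*}$. The
opposite inclusion follows by induction on the number of letters, since each word
with at least two letters is a $*$-product of two shorter ones. Then
Theorem~\ref{existence} gives (ii), and (ii) implies (i).

Finally, $\Gm_\cQ$ depends only on the operad $\cQ$, by Corollary~\ref{intrinsic}.
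We saw after Theorem~\ref{existence} that it is always a multiplicative subgroup. It
determines $\cQ$ because it contains $\zeta$.
\end{proof}

\begin{remark}
Characteristic zero is needed in (i). On the associative operad, the product $u*v=u$
defines the set of the series $x/(1-ex)$ with $e^2=e$. This is a group over every
ring of characteristic $2$, although (iii) fails.
\end{remark}

The Hopf algebra $\cH^{\alpha,\mathrm{nc}}$ has a further property: the operations
of $Y/\y$ form a linear basis of it. We can also say exactly when this happens.

\begin{proposition}\label{basis}
Let $*$ be a monoid law on an operad $\cQ$, with unit $\id$. The formulas
\[
\Delta_*(u)=\sum_{u=\gamma(v;q_1,\dots,q_n)}v\otimes q_1*\dots*q_n,
\qquad\varepsilon(u)=\delta_{u,\id}
\]
make the monoid algebra $(\Q\cQ,*)$ a bialgebra if and only if $\cQ$ is alphabetic
with at most one class and $*$ is the concatenation.
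\end{proposition}

\begin{proof}
The condition is sufficient by Theorem~\ref{existence}(a). Conversely, the
characters of the bialgebra form $X_{\cQ,*}$, and their convolution is the
composition. So condition (iii) of Theorem~\ref{classification} holds, and the
algebra is graded by the length.

We use the description of the decompositions of a word from the proof of
Theorem~\ref{existence}. All terms of $\Delta_*(u)$ have total length at least
$\ell(u)$. Those of length $\ell(u)$ define an algebra morphism for which the letters
are primitive. Since the letters generate, this morphism is cocommutative. Compare
its terms with one letter on the left and its terms with one letter on the right. For
a sorted word $u=u_1\cdots u_m$ we obtain
\begin{equation}\label{cocomm}
\sum_{i=1}^m u_i\otimes\big(u_{<i}*u_{>i}-u_{<i}\cdot u_{>i}\big)=0,
\end{equation}
where $u_{<i}=u_1\cdots u_{i-1}$ and $u_{>i}=u_{i+1}\cdots u_m$.

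We show that $w_1*\dots*w_k=w$ for every sorted word $w=w_1\cdots w_k$. We argue by
induction on $k$, and then by decreasing induction on the number $r$ of initial
letters equal to $s=w_1$. If $r=k$, there is only one element of content $ks$.
Otherwise take $u=s\cdot w$ in (\ref{cocomm}), and keep the terms with $u_i=s$. The
terms $i=1$ and $i=k+1$ vanish. By the first induction, each of the $r$ terms with
$2\leq i\leq r+1$ is $s\otimes(w_1*\dots*w_k-w)$. The remaining terms concern words of
length $k$ which begin with $r+1$ letters $s$, so they vanish by the second
induction. The claim follows.

It remains to exclude letters $p\prec q$. Consider the letters $p'=p\circ_1q\sim p$
and $q'=q\cdot p\sim q$. They commute for $*$, because only one element has content
$p'+q'$. Write $q\otimes E$ for the terms of $\Delta_*(q')$ with left factor $q$.
Here $E$ is a sum of elements of $\cQ$, and one of them is $p$. The left factors in
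$\Delta_*(p')$ are $\id$ or letters in the class of $p$. So the terms with left factor
$q$ in $\Delta_*(q')\Delta_*(p')=\Delta_*(p')\Delta_*(q')$ give $E*p'=p'*E$. Comparing
contents, we get $p*p'=p'*p$. By the claim this means $p\cdot p'=p'\cdot p$, which
contradicts (A1).
\end{proof}

\subsection{Uniqueness of the charge groups on trees}

We conclude with the duplicial operad. Theorem~\ref{classification},
Theorem~\ref{two-sided} and Proposition~\ref{basis} give the following result.

\begin{corollary}
The groups $\Gb$, $\Ga$ and $G^{\bar\alpha}$ are the only multiplicative subgroups of
$\Gd_{\Dup}$ with supports $Y\setminus\{1\}$, $Y/\y$ and $\y\un Y$ respectively. The
product $(s/\y)*(t/\y)=s/t/\y$ is the only monoid law on $Y/\y$, with unit $\y$, for
which $\Delta_*$ defines a bialgebra. There is no such law on the whole of $\Dup$.
\end{corollary}

In \cite[Section~4]{F}, the construction of $\Ga$ rests on two distinct associative
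operations with a compatibility relation. The operad $\cF(S)$ on one ternary
generator shows that multiplicative subgroups exist without any binary operation. On
the other hand, the binary operations of an alphabetic operad are letters, so (A2)
prescribes their relations.

\begin{corollary}
Every binary operation in the support of a multiplicative subgroup is associative.
Any two of them satisfy the duplicial relations (\ref{dup}) in at least one of the two
orders.
\end{corollary}

This necessary condition is not sufficient. If $a\preceq b$ are distinct binary
letters, then $a\cdot a$, $a\cdot b$, $b\cdot a$ and $b\cdot b$ are distinct, by (A1)
and (A3). The diassociative operad, suggested in \cite{F} as a further example,
satisfies the duplicial relations but has only three ternary operations. It therefore
has no multiplicative subgroup with full support.


\end{document}
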